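\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{instance}{Instance}
\newtheorem{problem}{Problem}
\newtheorem{openP}{Open Problem}

\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of the Nonexistence of\\ Truthful Fair Cake Cutting Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit cake cutting with agents who may lie about their valuations. Answering a question of Chen, Lai, Parkes, and Procaccia, Tao showed that no deterministic mechanism is both truthful and proportional. His theorem, also presented by Bu, Song, and Tao, already applies to two agents with strictly positive piecewise-constant valuations, and it allows cake to be discarded.

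We give a shorter proof of the full theorem. It uses five instances with fixed integer densities and applies truthfulness four times. It needs no small parameter and no case analysis. The same construction rules out truthful $\frac{12}{13}$-approximately proportional mechanisms, lowering the known threshold from $0.974031$ to below $0.9231$.
\end{abstract}

\section{Introduction}

In cake cutting, which goes back to Steinhaus~\cite{Ste48}, the interval $[0,1]$ is shared among agents who value its parts differently. A basic fairness requirement is \emph{proportionality}: each of the $n$ agents should obtain at least $\frac1n$ of her value for the whole cake. When valuations are private, one also wants \emph{truthfulness}: no agent should ever gain from a false report.

Chen, Lai, Parkes, and Procaccia~\cite{CLPP13} achieved both goals for piecewise-uniform valuations, and asked about the next natural class.

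\begin{problem}\label{prob}
Can a deterministic mechanism be truthful and proportional when agents report arbitrary piecewise-constant densities?
\end{problem}

After several partial results~\cite{AY14,ML17,BCHTW17}, Tao~\cite{Tao22} showed that the answer is no. We refer throughout to the journal version by Bu, Song, and Tao~\cite{BST23}, whose proof is the simplest one we know of. It builds six instances, each from the outputs on earlier ones, and determines the allocations on the first five. It applies truthfulness seven times and ends by letting a parameter $\varepsilon$ tend to zero.

\subsection{Our Results}

We give a simpler answer to Problem~\ref{prob}.

\paragraph{Main Result} \textit{A short, self-contained proof that truthfulness and proportionality are incompatible for two agents with positive piecewise-constant densities, even if cake may be discarded.} (Theorem~\ref{thm:main})

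\medskip

The most delicate step in~\cite{BST23} shows that, on a certain instance, each agent receives exactly half of each of two given sets. This needs an auxiliary instance and matching upper and lower bounds. A further argument then carries that allocation over to another instance.

We never determine these allocations. We keep a single proportionality inequality, which involves the unknown length $c$ of one set, and we choose the later valuations so that $c$ cancels. The auxiliary instance, the matching bounds and the parameter $\varepsilon$ all become unnecessary. Since the argument relies less on exact equalities, it also gives a better approximate version.

\paragraph{Result 2} \textit{In the same setting, no truthful mechanism is $\frac{12}{13}$-approximately proportional.} (Theorem~\ref{thm:approx})

\medskip

The corresponding constant in~\cite{BST23} is $0.974031$.

\subsection{Related Work}

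\paragraph{What is borrowed}
The overall plan is that of~\cite{Tao22,BST23}: start from two uniform agents, adapt later valuations to the mechanism's outputs, and finish with an instance that takes one valuation from each of two earlier instances. Our Proposition~\ref{prop:4} is their argument for their second and fifth instances. Adapting valuations to the output on a uniform instance appears earlier, for example in~\cite{ML17}. The first step of Proposition~\ref{prop:3} is a standard monotonicity consequence of truthfulness. What is new is the use of inequality~\eqref{eq:A} in place of an exact allocation, and the choice of valuations that makes it sufficient.

\paragraph{Impossibility under further requirements}
Other impossibility proofs assume more, such as Pareto-optimality~\cite{AY14}, non-wastefulness~\cite{ML17,BCHTW17}, or connected pieces~\cite{ML17,BCHTW17}. Bhattacharya and Khare~\cite{BK26} recently gave a short argument for two agents that requires connected pieces and Pareto-optimality. These results do not imply Theorem~\ref{thm:main}.

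\paragraph{Truthfulness in other models}
Br\^anzei and Miltersen~\cite{BM15} proved a dictatorship theorem for protocols that learn the valuations through queries. Proportionality becomes attainable if truthfulness is required only in expectation~\cite{MT10,CLPP13}, or only in a Bayesian sense under neutral priors~\cite{GPTV23}.

\subsection{Structure of This Paper}

Sect.~\ref{sect:prelim} fixes the model. Sect.~\ref{sect:main} contains the whole proof of the main result and states the approximate version. Sect.~\ref{sect:conclusion} lists open questions. Appendix~\ref{app:approx} proves the approximate version, and Appendix~\ref{app:measurable} treats arbitrary measurable pieces.

\section{Preliminaries}
\label{sect:prelim}

Two agents share the cake $I=[0,1]$. As usual, a \emph{piece} is a finite union of intervals. We write $|S|$ for the length of a piece $S$ and $\one_S$ for its indicator function. Equalities and inclusions between pieces are understood up to sets of length zero.

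A \emph{density} is a piecewise-constant function $f:I\to\mathbb{R}_{>0}$. Thus all agents are \emph{hungry}. An agent with density $f$ values $S$ at
$$f(S)=\int_S f(t)\,dt.$$
The uniform density is $u\equiv1$, so $u(S)=|S|$.

A \emph{mechanism} $\M$ maps every \emph{instance} $F=(f_1,f_2)$, a pair of densities, to disjoint pieces $\M_1(F)$ and $\M_2(F)$. They need not cover $I$. The mechanism is \emph{$\alpha$-approximately proportional} if
$$f_i(\M_i(F))\geq\tfrac\alpha2 f_i(I)$$
for all $F$ and $i$, and \emph{proportional} if this holds with $\alpha=1$. It is \emph{truthful} if
$$f_i(\M_i(F))\geq f_i(\M_i(F'))$$
whenever $F'$ differs from $F$ only in the density of agent $i$. A mechanism that also accepts densities with zeros restricts to one in our sense, so our results cover it as well.

\section{Impossibility Result for Truthful Proportional Mechanisms}
\label{sect:main}

\begin{theorem}[\cite{Tao22,BST23}]\label{thm:main}
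No deterministic mechanism for two hungry agents with piecewise-constant densities is both truthful and proportional, even if it may leave cake unallocated.
\end{theorem}

Assume that $\M$ is such a mechanism. Table~\ref{tab} lists the five instances. The first two define pieces $C\subseteq X$. The next two show that, in the last instance, agent~2 needs a part of $C$ that agent~1 cannot be made to give up.

\begin{table}[ht]
\centering
\begin{tabular}{cccl}
\toprule
Instance & Agent 1 & Agent 2 & Role\\
\midrule
$F^{(1)}$ & $u:(1,1,1)$ & $u:(1,1,1)$ & defines $X$ and $Y$\\
$F^{(2)}$ & $g+\one_X:(2,2,4)$ & $g:(1,1,4)$ & defines $C$\\
$F^{(3)}$ & $f:(17,1,4)$ & $g:(1,1,4)$ & agent 2 gets value at most $1+|C|$\\
$F^{(4)}$ & $u:(1,1,1)$ & $h:(3,1,4)$ & agent 1 gets $X$\\
$F^{(5)}$ & $f:(17,1,4)$ & $h:(3,1,4)$ & contradiction\\
\bottomrule
\end{tabular}
\caption{The five instances. Each triple gives the values of a density on $C$, $X\setminus C$ and $Y$.}
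\label{tab}
\end{table}

\begin{instance}
$F^{(1)}=(u,u)$.
\end{instance}

Let $Y=\M_2(F^{(1)})$ and $X=I\setminus Y$. Proportionality gives $|X|=|Y|=\frac12$. Let $g$ equal $1$ on $X$ and $4$ on $Y$, so that $g(I)=\frac52$.

\begin{instance}
$F^{(2)}=(g+\one_X,\;g)$.
\end{instance}

Let $A=\M_1(F^{(2)})$, $C=A\cap X$ and $c=|C|$. Agent~1 values the cake at $3$, so proportionality gives
\begin{equation}\label{eq:A}
g(A)+c\geq\tfrac32.
\end{equation}
The remaining instances use the densities
$$f=g+16\cdot\one_C\qquad\text{and}\qquad h=g+2\cdot\one_C.$$

\begin{instance}
$F^{(3)}=(f,g)$.
\end{instance}

\begin{proposition}\label{prop:3}
$g(\M_2(F^{(3)}))\leq1+c$.
\end{proposition}
\begin{proof}
Let $B=\M_1(F^{(3)})$. Agent~1 could obtain $A\supseteq C$ by reporting $g+\one_X$. Hence
$$g(B)+16c\geq f(B)\geq f(A)=g(A)+16c.$$
By~\eqref{eq:A}, $g(B)\geq\frac32-c$. This leaves agent~2 a value of at most $\frac52-(\frac32-c)=1+c$.
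\end{proof}

\begin{instance}
$F^{(4)}=(u,h)$.
\end{instance}

\begin{proposition}\label{prop:4}
$\M_1(F^{(4)})=X$.
\end{proposition}
\begin{proof}
Agent~1 receives length at least $\frac12$, so agent~2 receives length at most $\frac12$. Since $h=4$ on $Y$ and $h\leq3$ elsewhere, $Y$ is her unique best piece of length at most $\frac12$. She can obtain it by reporting $u$, so she must receive it. Agent~1 then needs all of $X$.
\end{proof}

\begin{instance}
$F^{(5)}=(f,h)$.
\end{instance}

\subsection{Analysis of $\M(F^{(5)})$}

Write $\M(F^{(5)})=(S,T)$. In $F^{(3)}$, agent~2 could obtain $T$ by reporting $h$, so Proposition~\ref{prop:3} gives $g(T)\leq1+c$. In $F^{(5)}$, proportionality gives
$$g(T)+2|T\cap C|=h(T)\geq\tfrac12h(I)=\tfrac54+c.$$
When we subtract, $c$ cancels and we get $|T\cap C|\geq\frac18$. As $f=17$ on $C$,
$$f(T)\geq\tfrac{17}8>2=f(Y),\qquad\text{and so}\qquad f(S)\leq f(I)-f(T)<f(X).$$
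By Proposition~\ref{prop:4}, agent~1 can obtain $X$ instead of $S$ by reporting $u$. This contradicts truthfulness and proves Theorem~\ref{thm:main}.\qed

\subsection{Truthful, Approximately Proportional Mechanisms}

The final inequalities have slack. With different constants, the same five instances give the following.

\begin{theorem}\label{thm:approx}
No deterministic mechanism for two hungry agents with piecewise-constant densities is both truthful and $\frac{12}{13}$-approximately proportional, even if it may leave cake unallocated.
\end{theorem}

Since $\frac{12}{13}<0.974031$, this contains the approximate impossibility theorem of~\cite{BST23}. The calculation is in Appendix~\ref{app:approx}.

\section{Conclusion and Future Work}
\label{sect:conclusion}

Five instances with densities in $\{1,2,3,4,17\}$ suffice to show that truthfulness and proportionality are incompatible. Two questions from~\cite{BST23} are not settled by our argument.

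\begin{openP}
Can a truthful mechanism for two agents be $\alpha$-approximately proportional for some $\alpha\in(0,\frac{12}{13})$?
\end{openP}

\begin{openP}
Does Theorem~\ref{thm:main} hold for every fixed number $n\geq3$ of agents?
\end{openP}

For the second question, one obstacle is Proposition~\ref{prop:4}. With three or more agents, fixing the piece of agent~2 no longer fixes the piece of agent~1.

\appendix

\section{Proof of Theorem~\ref{thm:approx}}
\label{app:approx}

Put $\beta=\frac6{13}$ and $\varepsilon=10^{-4}$. Assume that $\M$ is truthful and always gives each agent at least a $\beta$ fraction of her total value.

\paragraph{Instance $(u,u)$}
Let $Y=\M_2(u,u)$, $X=I\setminus Y$ and $x=|X|$. Then $x\leq1-\beta$. Let $g$ equal $\varepsilon$ on $X$ and $1$ on $Y$, and put $G=g(I)$. Note that $G\leq1$ and $G\leq1-x+\varepsilon$.

\paragraph{Instance $(g+\beta\one_X,\,g)$}
Let $A$ be the piece of agent~1, $C=A\cap X$ and $c=|C|$. Her guarantee reads
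\begin{equation}\label{eq:lower}
g(A)+\beta c\geq\beta G+\beta^2x.
\end{equation}
Define $f=g+\varepsilon^{-1}\one_C$ and $h=g+(1-2\varepsilon)\one_C$.

\paragraph{Instance $(f,g)$}
Let $B$ be the piece of agent~1. She could obtain $A$, so
$$g(B)+c/\varepsilon\geq f(B)\geq f(A)=g(A)+c/\varepsilon.$$
Hence $g(\M_2(f,g))\leq G-g(A)$.

\paragraph{Instance $(u,h)$}
Agent~2 receives length at most $|Y|$, since otherwise she would report $h$ in $(u,u)$. Among pieces of length at most $|Y|$, her unique favorite is $Y$, because $h=1$ on $Y$ and $h<1$ elsewhere. She can obtain $Y$ by reporting $u$, so she receives it. Agent~1 therefore receives a piece $X'\subseteq X$ with $|X'|\geq\beta$. In particular, $|X'\cap C|\geq c-(x-\beta)$.

\paragraph{Instance $(f,h)$}
Let $(S,T)$ be the allocation. Agent~1 could obtain $X'$, so
$$\frac{c-x+\beta}{\varepsilon}\leq f(X')\leq f(S)\leq1+\frac{c-|T\cap C|}{\varepsilon}.$$
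Thus $|T\cap C|\leq x-\beta+\varepsilon$. Agent~2 could obtain $T$ in $(f,g)$ by reporting $h$, so $g(T)\leq G-g(A)$. Her guarantee in $(f,h)$, together with $2\beta c\leq1$, now gives
$$\beta G+\beta c-\varepsilon\leq\beta h(I)\leq h(T)\leq g(T)+|T\cap C|\leq G-g(A)+x-\beta+\varepsilon.$$
Combining this with~\eqref{eq:lower} eliminates both $g(A)$ and $c$:
$$\beta+\beta^2x\leq(1-2\beta)G+x+2\varepsilon\leq1-2\beta+2\beta x+3\varepsilon.$$
Since $x\leq1-\beta$, we obtain $3\beta-1\leq(2\beta-\beta^2)(1-\beta)+3\varepsilon$, that is,
$$\beta+3\beta^2-\beta^3\leq1+3\varepsilon.$$
The left side is $\frac{2202}{2197}>1.002$ and the right side is $1.0003$, a contradiction.\qed

\section{Measurable Pieces}
\label{app:measurable}

Like the proof in~\cite{BST23}, Sect.~\ref{sect:main} builds densities from the mechanism's outputs. These densities are piecewise-constant because the outputs are finite unions of intervals. We check here that Theorem~\ref{thm:main} also holds when $\M$ may output arbitrary Lebesgue measurable sets.

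Put $\eta=10^{-4}$. The set $Y_0=\M_2(u,u)$ has measure $\frac12$. Choose a finite union of intervals $Y$ with $|Y|=\frac12$ and $|Y\triangle Y_0|\leq\eta$. Define $X$, $g$ and $A$ as in Sect.~\ref{sect:main}. Choose a finite union of intervals $C\subseteq X$ with $|C\triangle(A\cap X)|\leq\eta$, and define $c$, $f$ and $h$ as before. All these densities are piecewise-constant.

We now have $g(A)+c\geq\frac32-\eta$ and $f(A)\geq g(A)+16(c-\eta)$. The proof of Proposition~\ref{prop:3} therefore gives
$$g(\M_2(f,g))\leq1+c+17\eta.$$

Let $\M(u,h)=(X',Y')$. Then $|X'|\geq\frac12\geq|Y'|$ and $h(Y')\geq h(Y_0)\geq2-4\eta$. Since $h\leq3+\one_Y$, it follows that $|Y'\cap Y|\geq\frac12-4\eta$. Hence $|X'\cap Y|\leq4\eta$, so $|X\setminus X'|\leq4\eta$ and $f(X')\geq f(X)-68\eta$.

Finally, let $\M(f,h)=(S,T)$. As before, $g(T)\leq1+c+17\eta$ and $g(T)+2|T\cap C|\geq\frac54+c$, so $|T\cap C|\geq\frac18-9\eta$. Therefore
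$$f(S)\leq f(X)+2-17\left(\tfrac18-9\eta\right)=f(X)-\tfrac18+153\eta<f(X)-68\eta\leq f(X').$$
Agent~1 again gains by reporting $u$.\qed

\end{document}
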